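\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\textsf{OPT}\xspace}
\newcommand{\HEQUI}{\textsf{H-EQUI}\xspace}
\newcommand{\SINK}{\textsf{SINK}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Optimal Competitive Ratios for Energy-Efficient\\ Multiprocessor Scheduling of Parallel Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online scheduling of jobs with time-varying parallelism on $P$ processors, each of which draws power $s^\alpha$ at speed $s$. For total flow time plus energy, Sun, He, Hsu and Fan showed that a scheduler that sees the instantaneous parallelism of the jobs (an IP-clairvoyant scheduler) can achieve a competitive ratio independent of $P$. Their ratio is exponential in $\alpha$. We show that the optimal ratio grows as $\Theta(\alpha/\ln\alpha)$. The upper bound is deterministic and holds for every $P$. The lower bound holds for randomized algorithms once $P\ge\alpha/\ln\alpha$. For non-clairvoyant schedulers and fixed $\alpha>1$, the optimal ratio was known to lie between $\Omega(\ln^{1/\alpha}P)$ and $O(\ln P)$. We prove that it is $(1-1/\alpha+o(1))\ln^{1/\alpha}P$, with or without randomization. We also close the corresponding gap in the model of Chan, Edmonds and Pruhs. Finally, for makespan plus energy, whose non-clairvoyant case was left open, we show that the optimal deterministic ratio is $\big(\frac1\alpha(1-\frac1\alpha)^{2-1/\alpha}+o(1)\big)\ln P$.

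\medskip
\noindent\textbf{Keywords:} Speed scaling, Parallel jobs, Non-clairvoyant scheduling, Competitive analysis, Flow time, Makespan
\end{abstract}

\section{Introduction}

A processor can save energy by running more slowly. Following Yao, Demers and Shenker~\cite{YDS}, this is usually modeled by charging power $s^\alpha$ for speed $s$, where $\alpha>1$. A scheduler must then weigh energy against delay, and Albers and Fujiwara~\cite{AF} proposed to do so by minimizing total flow time plus energy.

We consider this tradeoff for parallel jobs on $P$ processors with individually adjustable speeds. The number of processors that a job can use changes as it runs, and its remaining work is unknown. A \emph{non-clairvoyant} scheduler sees only releases and completions. An \emph{IP-clairvoyant} scheduler also sees how many processors each job can currently use. The model is that of Sun, He, Hsu and Fan~\cite{SHHF}, whose paper is the closest earlier work.

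For total flow time plus energy, Sun et al.\ proved that their non-clairvoyant algorithm \textsf{N-EQUI} is $O(\ln P)$-competitive. They gave a lower bound of $(1-1/\alpha)\ln^{1/\alpha}P$, and matched its order for jobs released together. Chan, Edmonds and Pruhs~\cite{CEP} had obtained the bounds $O(\ln P)$ and $\Omega(\ln^{1/\alpha}P)$ in another model, with arbitrary speedup curves and several copies of a job running at once. Sun et al.\ asked for the gap to be closed in either model. Our first result closes it in both.

\begin{itemize}
\item The non-clairvoyant algorithm \HEQUI (Hedged Equi-partitioning) has competitive ratio $(1-1/\alpha+o(1))\ln^{1/\alpha}P$ for arbitrary release times (Theorem~\ref{thm:nc}). Randomization cannot improve the leading constant (Theorem~\ref{thm:nclower}). A variant is $O(\ln^{1/\alpha}P)$-competitive in the model of~\cite{CEP} (Theorem~\ref{thm:cep}).
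\end{itemize}

In the IP-clairvoyant setting, Sun et al.\ removed the dependence on $P$. Their algorithm \textsf{U-CEQ} has ratio $\max\{4\alpha^2/(\alpha-1),4^\alpha\alpha\}+2\alpha$. Fox, Im and Moseley~\cite{FIM} later gave a scalable algorithm for weighted jobs and general power functions, also assuming that the current parallelizability is known. We know of no earlier bound for parallel jobs that improves on $\alpha^2$ by more than logarithmic factors. Similar bounds appear for sequential jobs of unknown size: Chan et al.~\cite{CELLMP} obtained $O(\alpha^2/\ln\alpha)$ on one processor, and Im et al.~\cite{IKMP} obtained $O(\alpha^2)$ on unrelated machines. The former paper also proves a deterministic lower bound of $\Omega(\alpha^{1/3-\eps})$. Our second result determines the dependence on $\alpha$ for parallel jobs.

\begin{itemize}
\item For all $\alpha\ge2$ and all $P$, the deterministic IP-clairvoyant algorithm \SINK is $O(\alpha/\ln\alpha)$-competitive (Theorem~\ref{thm:ip}). Every randomized IP-clairvoyant algorithm has ratio $\Omega(\min\{P,\alpha/\ln\alpha\})$ (Theorem~\ref{thm:iplower}). For $1<\alpha\le2$, ratio $14$ is achievable.
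\end{itemize}

Like the \textsf{LAPS} algorithm of Edmonds and Pruhs~\cite{EP}, \SINK favors recent jobs. Its analysis compares work done over intervals that end at the current time, as Kalyanasundaram and Pruhs~\cite{KP} did for Shortest Elapsed Time First. The new ingredient is the way priorities change. A job gradually adopts older release times as it is served, at a rate that takes into account how often other jobs were held back by their limited parallelism.

For makespan plus energy, Sun et al.\ proved that the optimal IP-clairvoyant ratio is $\Theta(\ln^{1-1/\alpha}P)$. They left the non-clairvoyant case open and conjectured that its ratio grows faster than $\ln^{1/\alpha}P$. Our third result confirms this.

\begin{itemize}
\item The optimal deterministic non-clairvoyant ratio for makespan plus energy is $\big(\frac1\alpha(1-\frac1\alpha)^{2-1/\alpha}+o(1)\big)\ln P$, for both identical and arbitrary release times (Theorems~\ref{thm:ms} and~\ref{thm:mslower}).
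\end{itemize}

\begin{table}[t]
\centering
\caption{Competitive ratios in~\cite{SHHF} and in this paper, with $\beta=1-1/\alpha$. The middle row is the worst case over $P$, for $\alpha\ge 2$.}\label{tab:results}
\smallskip
\begin{tabular}{|l|c|c|}
\hline
Metric (plus energy) and setting & Sun et al. & This paper (tight)\\ \hline
Flow time, non-clairvoyant & $\Omega(\ln^{1/\alpha}P)$, $O(\ln P)$ & $(\beta+o(1))\ln^{1/\alpha}P$\\ \hline
Flow time, IP-clairvoyant & $O(4^\alpha\alpha)$ & $\Theta(\alpha/\ln\alpha)$\\ \hline
Makespan, non-clairvoyant & open & $(\beta^{1+\beta}/\alpha+o(1))\ln P$\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab:results} collects the results. Section~\ref{sec:model} defines the model. Section~\ref{sec:flow} treats total flow time plus energy, and Section~\ref{sec:ms} treats makespan plus energy. Section~\ref{sec:end} lists the questions that remain.

\section{Models and Objective Functions}\label{sec:model}

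An instance is a finite set of jobs. Job $J_i$ is released at time $r_i\ge0$ and consists of finitely many phases, to be executed in order. A phase has \emph{work} $w>0$ and \emph{parallelism} $h\in\{1,\dots,P\}$. If the job holds $a$ processors with speeds $s_1\ge\dots\ge s_a$, it executes work at rate $\sum_{j\le\min\{a,h\}}s_j$ and draws power $\sum_{j\le a}s_j^\alpha$. We write $h_i$ for the current parallelism of $J_i$ and $a_i$ for its current allocation. Following~\cite{SHHF}, an active job is \emph{satisfied} if $a_i\ge h_i$, and \emph{deprived} otherwise.

As in~\cite{SHHF}, processors may be time-shared. Formally, a schedule may use a convex combination of integral assignments, with rates and powers averaged. In particular, any real allocation with $0\le a_i\le h_i$ and $\sum_ia_i\le P$ is feasible. At speed $s_i$, it gives $J_i$ rate $a_is_i$ and power $a_is_i^\alpha$.

Let $n_t$ be the number of active jobs at time $t$, let $u_i(t)$ be the power drawn by $J_i$, and let $u_t=\sum_iu_i(t)$. The total flow time is $F=\int n_t\,dt$, the energy is $E=\int u_t\,dt$, and the makespan $M$ is the last completion time. The two objectives are $G=F+E$ and $H=M+E$. Stars mark the quantities of an optimal offline schedule \OPT. An algorithm is \emph{$c$-competitive} if its expected cost on every fixed instance is at most $c$ times that of \OPT. A non-clairvoyant algorithm observes only releases and completions. An IP-clairvoyant algorithm also observes $h_i$ for every active job.

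Throughout, we put
\[
\beta=1-\frac1\alpha,\qquad p=\frac1{\alpha-1},\qquad C_\alpha=\min_{u>0}\frac{1+u}{u^{1/\alpha}}=\frac{1+p}{p^{1/\alpha}}\ge1 .
\]
An amount $w$ of work with parallelism $h$ has \emph{volume} $w/P^\beta$ and \emph{span} $w/h^\beta$. The latter is the unit-power span of~\cite{SHHF}. Let $x_i$ be the total span of $J_i$, and let $X=\sum_ix_i$.

In Sections~\ref{sec:ip} and~\ref{sec:iplower}, hidden constants are absolute. In the non-clairvoyant results, $\alpha>1$ is fixed, $P\to\infty$, and hidden constants may depend on $\alpha$.

\section{Total Flow Time Plus Energy}\label{sec:flow}

We begin with two general lemmas. We then give an algorithm and a matching lower bound, first for non-clairvoyant and then for IP-clairvoyant scheduling.

\subsection{Preliminaries}

The first lemma restates bounds used in~\cite{SHHF}.

\begin{lemma}\label{lem:basic}
Any schedule executes volume at total rate at most $u_t^{1/\alpha}$. It executes the span of $J_i$ at rate at most $u_i(t)^{1/\alpha}$, with equality if $J_i$ holds exactly $h_i$ processors of equal speed. Moreover, $G^*\ge C_\alpha X$.
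\end{lemma}

\begin{proof}
By H\"older's inequality, $m$ processors of total power $u$ have total speed at most $m^\beta u^{1/\alpha}$, with equality for equal speeds. Apply this with $m=P$ and with $m=h_i$. Time-sharing preserves both bounds because $u^{1/\alpha}$ is concave. Finally, $J_i$ costs $1+u_i(t)\ge C_\alpha u_i(t)^{1/\alpha}$ per unit time while it is active, so it costs at least $C_\alpha x_i$.
\end{proof}

For an online algorithm, let $B$ be the total time for which jobs are satisfied, summed over all jobs. The next lemma separates the role of $B$ from that of the deprived jobs. Its potential function is of the kind used in~\cite{EP,CELLMP}.

\begin{lemma}\label{lem:equi}
Suppose that an algorithm completes all jobs, and that every deprived job executes volume at rate at least $\sigma n_t^{-\beta}$, where $\sigma>0$. Then there is $y\in[0,1]$ with
\begin{equation}\label{eq:y}
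(1-y)F\le F^*+B\qquad\text{and}\qquad y^{2\alpha-1}F\le(2/\sigma)^\alpha E^* .
\end{equation}
In particular,
\begin{equation}\label{eq:linear}
F\le(2/\sigma)^\alpha E^*+(2\alpha-1)(F^*+B).
\end{equation}
\end{lemma}

\begin{proof}
Let $q_t$ count the deprived jobs that \OPT has completed by time $t$, and put $y=F^{-1}\int q_t\,dt$. Every other active job is satisfied or is active in \OPT. This gives the first inequality.

Rank the algorithm's active jobs $1,\dots,n_t$ in order of release. The \emph{lag} of a job is the positive part of the volume executed on it by \OPT minus that executed by the algorithm. Let $\Phi=\sum_i\mathrm{rank}_i^\beta\,\mathrm{lag}_i$. This function starts and ends at zero, and does not increase at releases or completions. The $q_t$ jobs above have positive lag and distinct ranks. Since $\sum_{j\le q}j^\beta\ge q^{1+\beta}/2$, Lemma~\ref{lem:basic} gives
\[
\Phi'\le n_t^\beta(u_t^*)^{1/\alpha}-\tfrac\sigma2\,q_t^{1+\beta}n_t^{-\beta}
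\]
at almost every time with $n_t>0$. Integrating, and using H\"older's inequality on each side,
\[
y^{1+\beta}F\le\int q_t^{1+\beta}n_t^{-\beta}dt\le\frac2\sigma\int n_t^\beta(u_t^*)^{1/\alpha}dt\le\frac2\sigma F^\beta(E^*)^{1/\alpha}.
\]
As $\alpha(1+\beta)=2\alpha-1$, this is the second inequality. For~\eqref{eq:linear}, use $1\le y^{2\alpha-1}+(2\alpha-1)(1-y)$.
\end{proof}

\subsection{Non-clairvoyant Algorithm: \HEQUI}

Define
\[
d_j=j^\beta-(j-1)^\beta,\qquad \kappa_a=\Big(\sum_{j=1}^ad_j^\alpha\Big)^{1/\alpha},\qquad \delta=\tfrac12\kappa_P^{-1/(2\alpha+1)}\le\tfrac12 .
\]
The $d_j$ decrease, $d_1=1$, and $\beta j^{-1/\alpha}\le d_j\le\beta(j-1)^{-1/\alpha}$ for $j\ge2$. Hence
\begin{equation}\label{eq:kappa}
\kappa_a^\alpha=\beta^\alpha\ln a+O(1).
\end{equation}

Speeds proportional to $d_j$ execute span equally fast for every parallelism up to the allocation. Sun et al.\ identified this profile in their lower bound. It is inefficient for a deprived job, which is best served by equal speeds. Algorithm~\ref{alg:hequi} therefore spreads a small amount of extra power evenly over the job's processors. It takes a per-job power $v$ as a parameter.

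\begin{algorithm}[ht]
\caption{\HEQUI with per-job power $v$, at time $t$}\label{alg:hequi}
\begin{algorithmic}[1]
\IF{$n_t\le P$}
\STATE give each active job $a=\floor{P/n_t}$ processors.
\STATE run its $j$th processor at speed $\big(v\,d_j^\alpha/\kappa_a^\alpha+\delta v/a\big)^{1/\alpha}$.
\ELSE
\STATE give each active job a fraction $P/n_t$ of a processor, at speed $\big((1+\delta)v\,n_t/P\big)^{1/\alpha}$.
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:rates}
Under \HEQUI, each active job draws power $(1+\delta)v$. A satisfied job executes span at rate at least $v^{1/\alpha}/\kappa_{\floor{P/n_t}}$. A deprived job executes volume at rate at least $\frac12(\delta v)^{1/\alpha}n_t^{-\beta}$.
\end{lemma}

\begin{proof}
The power follows from the definition of $\kappa_a$. If a job with parallelism $h$ is satisfied, then $n_t\le P$, and its $h$ fastest processors have total speed at least $v^{1/\alpha}\sum_{j\le h}d_j/\kappa_a=v^{1/\alpha}h^\beta/\kappa_a$. A deprived job uses its whole allocation $a\ge P/(2n_t)$ at speeds at least $(\delta v/a)^{1/\alpha}$. It thus executes work at rate at least $(\delta v)^{1/\alpha}a^\beta$.
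\end{proof}

\subsubsection{Performance for Arbitrary Release Times}

\begin{theorem}\label{thm:nc}
With $v=p$, the competitive ratio of \HEQUI for total flow time plus energy is at most
\[
\kappa_P+O\big(\kappa_P^{2\alpha/(2\alpha+1)}\big)=(1-1/\alpha+o(1))\ln^{1/\alpha}P .
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:basic} and~\ref{lem:rates} give $G\le(1+\delta)(1+p)F$ and $(1+p)B\le\kappa_PC_\alpha X\le\kappa_PG^*$. Apply Lemma~\ref{lem:equi} with $\sigma=\frac12(\delta p)^{1/\alpha}$. If $y\le\delta$, the first inequality of~\eqref{eq:y} yields
\[
G\le\frac{1+\delta}{1-\delta}\,(\kappa_P+1+p)\,G^* .
\]
If $y>\delta$, the second yields $F\le4^\alpha p^{-1}\delta^{-2\alpha}E^*$. Both $\delta\kappa_P$ and $\delta^{-2\alpha}$ are $O(\kappa_P^{2\alpha/(2\alpha+1)})$. The theorem follows from~\eqref{eq:kappa}.
\end{proof}

\subsubsection{Performance for Arbitrary Speedup Curves}

In the checkpointable model of~\cite{CEP}, each phase has a nondecreasing speedup function $\Gamma$, with $\Gamma(a)/a$ nonincreasing and $\Gamma(a)=a$ for $a\le1$. A job may hold several groups of processors. A group of size $a$ and speed $s$ draws power $as^\alpha$ and offers rate $s\Gamma(a)$. The job advances at the largest rate offered. The next theorem matches the lower bound of~\cite{CEP}. Its proof follows that paper in reducing speedup curves to phases of bounded parallelism.

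\begin{theorem}\label{thm:cep}
In this model there is a deterministic non-clairvoyant $O(\ln^{1/\alpha}P)$-competitive algorithm for total flow time plus energy.
\end{theorem}

\begin{proof}
Assume $P\ge2$. If $P/n_t\ge2$, let $q=\floor{\log_2(P/n_t)}$ and give each job groups of sizes $1,2,4,\dots,2^{q-1}$. The largest group gets power $1$, and each other group gets power $1/q$. If $P/n_t<2$, give each job one group of size $\min\{1,P/n_t\}$ and power $1$. The largest group always has size $g\ge P/(4n_t)$, and $G\le3F$.

We may assume that \OPT uses one group per job at a time. Suppose that it executes a given point of a job on a group of size $a^*$ and speed $s^*$. Assign parallelism $h=\max\{1,a^*\}$ to that point, and rescale the work there by $h/\Gamma(h)$. In the new units \OPT has rate $a^*s^*$, and any group of size $a\le h$ and speed $s$ offers rate at least $as$. Define volume and span from these data. The bounds of Lemma~\ref{lem:basic} then hold for \OPT.

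Call a job deprived if $g<h$, and satisfied otherwise. A deprived job executes work at rate at least $g^\beta$, so the proof of Lemma~\ref{lem:equi} applies with $\sigma=1/4$. A satisfied job has a group with size in $(h/2,h]$ and power at least $1/\log_2P$. Hence $B\le2(\log_2P)^{1/\alpha}X$, and~\eqref{eq:linear} completes the proof.
\end{proof}

\subsection{Lower Bound for Any Non-clairvoyant Algorithm}

We return to the model of Section~\ref{sec:model} and extend the single-job lower bound of~\cite{SHHF} to randomized algorithms. The \emph{effort} spent on $J_i$ by time $t$ is $\int_0^tu_i(\tau)^{1/\alpha}d\tau$. The following lemma is a dual form of the optimization problem solved in~\cite{SHHF}.

\begin{lemma}\label{lem:dual}
For each integer $a\ge1$ there is a probability distribution $\pi$ on $\{1,\dots,a\}$ with the following property. Fix any allocation of processors and speeds to a job over time, with effort $e$. Let $Y_h$ be the span it would execute if the parallelism were always $h$. Then $\sum_h\pi_hY_h\le e/\kappa_a$.
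\end{lemma}

\begin{proof}
Let $q_j=d_j^{\alpha-1}/\kappa_a^\alpha$ for $j\le a$, let $q_{a+1}=0$, and put $\pi_h=h^\beta(q_h-q_{h+1})\ge0$. Summation by parts gives $\sum_h\pi_h=\sum_jq_jd_j=1$. For speeds $s_1\ge s_2\ge\cdots$ of total power $u$, padded with zeros if necessary,
\[
\sum_{h\le a}\pi_hh^{-\beta}\sum_{j\le h}s_j=\sum_{j\le a}q_js_j\le\Big(\sum_{j\le a}q_j^{1/\beta}\Big)^\beta u^{1/\alpha}=\frac{u^{1/\alpha}}{\kappa_a}.
\]
By concavity the bound also holds under time-sharing. Integrating over time proves the lemma.
\end{proof}

\begin{theorem}\label{thm:nclower}
Every randomized non-clairvoyant algorithm has competitive ratio at least $\kappa_P$ for total flow time plus energy.
\end{theorem}

\begin{proof}
Release one job with one phase. Draw its parallelism from $\pi$ with $a=P$, and draw its span independently from the exponential distribution of mean $1$. The expected optimal cost is $C_\alpha$.

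Fix a deterministic algorithm, and let $u(t)$ and $e(t)$ be its power and effort on a job that never completes. By Jensen's inequality and Lemma~\ref{lem:dual}, the random job is active at time $t$ with probability $\sum_h\pi_h\exp(-Y_h(t))\ge\exp(-e(t)/\kappa_P)$. If $e$ is bounded, the expected flow time is infinite. Otherwise the expected cost is at least
\[
\int(1+u(t))\exp(-e(t)/\kappa_P)\,dt\ge C_\alpha\int e'(t)\exp(-e(t)/\kappa_P)\,dt=C_\alpha\kappa_P .
\]
Averaging over the random choices of an algorithm gives the theorem.
\end{proof}

\subsection{IP-clairvoyant Algorithm: \SINK}\label{sec:ip}

For small $\alpha$, a variant of \textsf{U-CEQ} suffices. Give each job $\min\{h_i,P/n_t\}$ processors of equal speed and total power $1$. Then $G=2F$ and $B\le X\le G^*$, and~\eqref{eq:linear} holds with $\sigma=1$. Since $2\alpha-1\le2^\alpha$, the ratio is at most $2^{\alpha+1}+4\alpha-2$. This is below the ratio of~\cite{SHHF} for every $\alpha>1$, and is at most $14$ for $\alpha\le2$. For the rest of this subsection, let
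\[
\alpha\ge2,\qquad \eps=\frac{\ln\alpha}{24\alpha}.
\]

Let $\rho_1<\rho_2<\cdots$ be the distinct release times. At time $\rho_k$, \SINK opens \emph{slot} $k$. Each active job owns one unit of \emph{mass}, distributed over the slots. This mass starts in the slot opened at the job's release, moves only to lower slots, and disappears when the job completes. The \emph{level} of a job is the highest slot in which it has positive mass. Thus a job whose level is ever at least $k$ was released no earlier than $\rho_k$.

Let $\mu_k(t)$ be the total mass in slot $k$, so that $\sum_k\mu_k(t)=n_t$. A slot is \emph{live} until its mass reaches zero, and it is never used again afterwards. Sums over slots at a given time range over live slots. For a live slot, let $f_k(t)$ be the fraction of its mass owned by satisfied jobs, and define
\[
T_k=t-\rho_k,\qquad \Lambda_k=\frac1\eps\int_{\rho_k}^tf_k(\tau)\,d\tau,\qquad A_k=T_k+\Lambda_k,\qquad \theta_k=\frac{\mu_k}{A_k}.
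\]
Here $T_k$ is the age of the slot, and $A_k$ is a virtual age that runs faster while its jobs are limited by their own parallelism. Algorithm~\ref{alg:sink} gives the rules.

\begin{algorithm}[ht]
\caption{\SINK at time $t$}\label{alg:sink}
\begin{algorithmic}[1]
\STATE visit the levels from highest to lowest. While the remaining processors suffice for a whole level, give $a_i=h_i$ to each of its jobs.
\STATE at the first level where they do not suffice, give each job $a_i=\min\{h_i,\lambda\}$, with $\lambda\ge0$ chosen to use all remaining processors. Lower levels get nothing.
\STATE run deprived jobs at speed $(n_t/P)^{1/\alpha}$, and each satisfied job $J_i$ at speed $\max\{n_t/P,1/h_i\}^{1/\alpha}$.
\STATE for each job $J_i$, of level $\ell$ say, and each live slot $k<\ell$, move mass of $J_i$ from slot $\ell$ to slot $k$ at rate $(a_i/P)\,\theta_k/2$.
\end{algorithmic}
\end{algorithm}

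Allocations and speeds change only when a job is released, a phase ends, or a level drops. There are finitely many such events, and between them the masses and virtual ages follow ordinary differential equations. The rate $\theta_k$ is first used when a higher slot has opened, at which time $A_k>0$. The schedule is therefore well defined, and it completes all jobs because some active job is always running.

The \emph{service} received by $J_i$ during a set of times is the integral of $a_i/P$ over that set. All jobs together receive service at rate at most $1$. A unit of service at time $t$ executes at least $n_t^{1/\alpha}$ volume. The total power is at most $2n_t$, and every satisfied job draws power at least $1$. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:sinkbasic}
G\le3F\qquad\text{and}\qquad B\le X\le G^* .
\end{equation}

The analysis charges the mass of a slot to $B$ when $\Lambda_k>T_k$. When $\Lambda_k\le T_k$, almost all service since $\rho_k$ has gone to jobs released since $\rho_k$. A slightly slower schedule must leave some of that work unfinished, and line~4 ensures that it is spread over many jobs.

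\subsubsection{Growth of the Slots}

Write $N_k=\sum_{j\le k}\mu_j$.

\begin{lemma}\label{lem:growth}
After time $\rho_k$ and while slot $k$ is live, the quantities $\mu_k/\sqrt{A_k}$, $\theta_k$ and $N_k/\sqrt{T_k}$ are nonincreasing.
\end{lemma}

\begin{proof}
After $\rho_k$, the masses of slots $j\le k$ can jump only downwards. Between jumps, line~4 gives
\begin{equation}\label{eq:growth}
\mu_j'\le\frac{\mu_j}{2A_j}.
\end{equation}
The first two claims follow because $A_k'\ge1$. For the third, $A_j\ge T_j\ge T_k$ for $j\le k$, so $N_k'\le N_k/(2T_k)$.
\end{proof}

Call a live slot \emph{delayed} at time $t$ if $\Lambda_k>T_k$. Let $D_t$ be the total mass of the delayed slots.

\begin{lemma}\label{lem:delayed}
$\int D_t\,dt\le16B/\eps$.
\end{lemma}

\begin{proof}
Consider $\Psi_k=\mu_k\Lambda_k^2/A_k$ over the life of slot $k$. It is nonnegative, tends to zero as $t\downarrow\rho_k$, and can jump only downwards. By~\eqref{eq:growth}, $A_k'\ge1$ and $\Lambda_k\le A_k$,
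\[
\Psi_k'\le\frac{\mu_k\Lambda_k^2}{2A_k^2}+2\mu_k\Lambda_k'-\frac{\mu_k\Lambda_k^2}{A_k^2}=\frac{2\mu_kf_k}{\eps}-\frac{\mu_k}{2}\Big(\frac{\Lambda_k}{A_k}\Big)^2 .
\]
Hence $\int\mu_k(\Lambda_k/A_k)^2dt\le(4/\eps)\int\mu_kf_k\,dt$. A delayed slot has $\Lambda_k/A_k>1/2$, and $\sum_k\mu_kf_k$ is the number of satisfied jobs. Summing over the slots proves the lemma.
\end{proof}

\subsubsection{Distribution of the Service}

The next lemma credits service to slots. A slot that is not delayed is credited with almost its whole age, while each job contributes only a bounded weighted amount over all slots.

\begin{lemma}\label{lem:service}
Fix a time $t$ that is not a release time. There are numbers $g_{ik}\ge0$, for all jobs $J_i$ and all slots $k$ live at $t$, such that:
\begin{enumerate}
\item[(a)] $g_{ik}$ is at most the service received by $J_i$ in $[\rho_k,t]$, and $g_{ik}=0$ if $r_i<\rho_k$;
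\item[(b)] $\sum_ig_{ik}\ge T_k(t)-4\eps\Lambda_k(t)$ for every $k$;
\item[(c)] $\sum_k\theta_k(t)\,g_{ik}\le10$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that slot $k$ is \emph{stalled} at a time $\tau\in(\rho_k,t]$ if $f_k(\tau)\ge1/2$. The total stalled time $S_k$ satisfies $S_k\le2\eps\Lambda_k(t)$. We claim that whenever slot $k$ is not stalled,
\begin{enumerate}
\item[(i)] all $P$ processors serve jobs of level at least $k$, and
\item[(ii)] each job of level exactly $k$ receives service at rate at most $2/\mu_k(\tau)$.
\end{enumerate}
Indeed, a job owns only one unit of mass, so more than $\mu_k(\tau)/2$ deprived jobs have mass in slot $k$. They have level at least $k$, which gives (i). If one of them has level above $k$, then level $k$ gets nothing. Otherwise they all have level $k$ and get equal allocations, and no job of that level gets more. This gives (ii).

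Let $y_i$ be the total service received by $J_i$ up to time $t$. If $y_i=0$, set all $g_{ik}=0$. Otherwise let $k_i$ be the largest index such that $J_i$ received at least $y_i/2$ service at levels $k_i$ and above. For $k\le k_i$, let $g_{ik}$ be the service received by $J_i$ up to time $t$ while slot $k$ was not stalled. For $k>k_i$, let $g_{ik}=0$. Since $r_i\ge\rho_{k_i}$, property (a) holds.

To prove (b), note that by (i) the service given in $[\rho_k,t]$ while slot $k$ is not stalled totals $T_k(t)-S_k$, and all of it is given at levels $k$ and above. Consider a job with $k_i<k$ that receives some of it. This job was released no earlier than $\rho_k$, and by the choice of $k_i$ it received even more service at levels below $k$. By (i), the latter service was given while slot $k$ was stalled. Such jobs therefore account for at most $S_k$ in total, and $\sum_ig_{ik}\ge T_k(t)-2S_k$.

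To prove (c), let $y_i^{>k}$ be the service received by $J_i$ up to time $t$ at levels above $k$. The level of $J_i$ exceeds $k$ during an initial, possibly empty, part of its life. During that part, its mass in slots $1,\dots,k$ never decreases, and it grows by $\frac12\sum_{j\le k}\theta_j(\tau)$ per unit of service. This mass is at most $1$, and $\theta_j(\tau)\ge\theta_j(t)$ by Lemma~\ref{lem:growth}. So for every index $k$,
\begin{equation}\label{eq:cap}
y_i^{>k}\sum_{j\le k}\theta_j(t)\le2 .
\end{equation}
Taking $k=k_i-1$ and using $g_{ij}\le y_i\le2y_i^{>k_i-1}$, we see that the slots below $k_i$ contribute at most $4$ to the sum in (c).

It remains to consider slot $k=k_i$, if it is live. By (i), $g_{ik}$ counts only service at levels $k$ and above. Service above level $k$ is at most $2/\theta_k(t)$ by~\eqref{eq:cap}. By (ii) and Lemma~\ref{lem:growth}, the counted service at level $k$ is at most
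\[
\int_{\rho_k}^t\frac{2\,d\tau}{\mu_k(\tau)}\le\frac{2\sqrt{A_k(t)}}{\mu_k(t)}\int_{\rho_k}^t\frac{d\tau}{\sqrt{\tau-\rho_k}}\le\frac4{\theta_k(t)} .
\]
The sum in (c) is thus at most $4+2+4=10$.
\end{proof}

\subsubsection{Performance for Arbitrary Release Times}

To control the speed of \OPT, let $s^*(t)=(u_t^*)^{1/\alpha}$, extended by zero to negative times, and define
\[
\bar s(t)=\sup_{\rho<t}\frac1{t-\rho}\int_\rho^ts^*(\tau)\,d\tau .
\]
The one-sided maximal theorem of Hardy and Littlewood~\cite{HL} states that $\|\bar s\|_\alpha\le\frac\alpha{\alpha-1}\|s^*\|_\alpha$ for every $\alpha>1$ and every nonnegative $s^*\in L^\alpha(\mathbb R)$. Since $\alpha\ge2$, it gives
\begin{equation}\label{eq:HL}
\int\bar s(t)^\alpha dt\le4E^* .
\end{equation}

\begin{theorem}\label{thm:ip}
For every $\alpha\ge2$ and every $P$, \SINK is $O(\alpha/\ln\alpha)$-competitive for total flow time plus energy. Explicitly, $G\le(216/\eps)\,G^*$.
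\end{theorem}

\begin{proof}
We show that at every time $t$ other than a release time,
\begin{equation}\label{eq:local}
n_t\le2D_t+\frac{40}\eps\,n_t^*+\frac2\eps\,\bar s(t)^\alpha .
\end{equation}
Assume $n_t>0$, and put $\sigma=(\sqrt\eps\,n_t/2)^{1/\alpha}$.

\emph{Case 1: $\bar s(t)\le(1-6\eps)\sigma$.} Call a live slot $k$ \emph{good} if it is not delayed and $N_k(t)\ge n_t/2$. Fix a good slot, and write $T=T_k(t)$. For $\tau\in[\rho_k+\eps T,t]$, Lemma~\ref{lem:growth} gives
\[
n_\tau\ge N_k(\tau)\ge\sqrt\eps\,N_k(t)\ge\sigma^\alpha .
\]
Each unit of service in this interval thus executes at least $\sigma$ volume.

Let $\mathcal C$ be the set of jobs released in $[\rho_k,t]$ and completed by \OPT by time $t$. By Lemma~\ref{lem:basic}, their total volume is at most $T\bar s(t)\le(1-6\eps)\sigma T$. By Lemma~\ref{lem:service}(a), \SINK has executed at least $\sigma(\sum_{i\in\mathcal C}g_{ik}-\eps T)$ of this volume. Hence $\sum_{i\in\mathcal C}g_{ik}\le(1-5\eps)T$.

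On the other hand, $\sum_ig_{ik}\ge(1-4\eps)T$ by Lemma~\ref{lem:service}(b), since the slot is not delayed. By (a), any job outside $\mathcal C$ with $g_{ik}>0$ belongs to the set $\mathcal J^*$ of jobs active in \OPT at time $t$. Therefore
\[
\sum_{i\in\mathcal J^*}g_{ik}\ge\eps T\ge\frac\eps2A_k(t).
\]
Multiply by $\theta_k(t)$, sum over the good slots, and apply Lemma~\ref{lem:service}(c):
\[
\frac\eps2\sum_{k\text{ good}}\mu_k(t)\le\sum_{i\in\mathcal J^*}\sum_k\theta_k(t)\,g_{ik}\le10\,n_t^* .
\]
The slots with $N_k(t)<n_t/2$ form a prefix and hold less than $n_t/2$ mass. Every other slot is good or delayed. Thus $n_t/2\le D_t+20n_t^*/\eps$, which implies~\eqref{eq:local}.

\emph{Case 2: $\bar s(t)>(1-6\eps)\sigma$.} Then $n_t\le2\eps^{-1/2}(1-6\eps)^{-\alpha}\bar s(t)^\alpha$. Since $6\eps\le1/4$ and $\ln\alpha\le3\alpha^{1/3}$, we have
\[
(1-6\eps)^{-\alpha}\le\exp(8\eps\alpha)=\alpha^{1/3}\le\eps^{-1/2}.
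\]
Again~\eqref{eq:local} follows.

Integrating~\eqref{eq:local} and applying Lemma~\ref{lem:delayed} and~\eqref{eq:HL}, we get $F\le(32B+40F^*+8E^*)/\eps$. By~\eqref{eq:sinkbasic}, $G\le3F\le216\,G^*/\eps$.
\end{proof}

\subsection{Lower Bound for Any IP-clairvoyant Algorithm}\label{sec:iplower}

An IP-clairvoyant algorithm cannot tell which jobs are about to become sequential, so it starts some sequential phases late. We preserve the resulting backlog with a stream of short jobs, a standard device in flow time lower bounds~\cite{MPT,CELLMP}.

\begin{theorem}\label{thm:iplower}
For $\alpha\ge2$, every randomized IP-clairvoyant algorithm has competitive ratio $\Omega(\min\{P,\alpha/\ln\alpha\})$ for total flow time plus energy.
\end{theorem}

\begin{proof}
Let $k=\floor{\min\{P,\alpha/\ln\alpha\}/100}$. We may assume $k\ge20$. A \emph{wide} phase has parallelism $P$ and volume $0.99$. Release $2k$ jobs at time $0$, and choose $k$ of them uniformly at random to be \emph{long}. A long job has a wide phase, then a phase of parallelism $1$ and work $2k-1$, and then another wide phase. Each other job has a single wide phase. In addition, at each of the times $3k,3k+1,\dots,3k+k^2-1$, release a job of parallelism $P$ and volume $1$.

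Offline, reserve $k$ processors of speed $1$ for the sequential phases. The other $P-k\ge0.99P$ processors can execute a wide phase in unit time with power at most $1$. Run the phases of the $i$th long job in $[i-1,i]$, $[i,2k+i-1]$ and $[2k+i-1,2k+i]$, and run the other initial jobs one by one in $[k,2k]$. Run each later job on all processors with power $1$ as soon as it arrives. This shows that $G^*=O(k^2)$.

Now fix a deterministic algorithm, which we may assume completes all jobs. Order the initial jobs by the end of their first phase, breaking ties by index. A job's type stays hidden until that phase ends, so each position in this order holds a long job with probability $1/2$. By Markov's inequality, with probability at least $1/4$, fewer than $0.8k$ of the first $\floor{1.2k}$ jobs are long. It suffices to show that the algorithm pays $\Omega(k^3)$ in this event.

This is clear if $E>\alpha^3$, so suppose that $E\le\alpha^3$. Put $\eta=\alpha^{3/\alpha}-1$. Since $\ln\alpha/\alpha\le1/(100k)$, we have $\eta\le4\ln\alpha/\alpha\le1/(25k)$. Over any interval of length $\tau\ge1$, H\"older's inequality gives
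\[
\int u_t^{1/\alpha}dt\le\tau^\beta E^{1/\alpha}\le(1+\eta)\tau .
\]
By Lemma~\ref{lem:basic}, this bounds both the total volume and the span of any one job executed in the interval.

Each sequential phase therefore lasts at least $(2k-1)/(1+\eta)\ge1.9k$. A long job that starts its last phase before time $3k$ must have ended its first phase by time $1.1k$. At most $1.1k(1+\eta)/0.99\le1.2k$ first phases end by then. So more than $0.2k$ wide phases are untouched at time $3k$.

For $1\le\tau\le k^2$, at least $\tau$ further volume has been released by time $3k+\tau$. The remaining volume of parallelism $P$ is then at least $0.198k-\eta\tau\ge0.15k$. Each job holds at most $2$ of this volume, so $F\ge0.075k(k^2-1)=\Omega(k^3)$.

Every deterministic algorithm thus has expected cost $\Omega(k^3)$ on this distribution. By averaging, every randomized algorithm has ratio $\Omega(k)$.
\end{proof}

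\section{Makespan Plus Energy}\label{sec:ms}

We now determine the deterministic non-clairvoyant ratio for makespan plus energy. Both bounds are expressed through
\[
\gamma_i=i^{1/\alpha}-(i-1)^{1/\alpha},\qquad R(Q)=\Big(\sum_{i=1}^Q\big(\gamma_i\,\kappa_{\floor{Q/i}}\big)^{1/\beta}\Big)^\beta .
\]
The decreasing weights $\gamma_i$ also arise in the IP-clairvoyant analysis of~\cite{SHHF}, where they account for unknown job sizes. The factors $\kappa_{\floor{Q/i}}$ account for unknown parallelism.

\begin{lemma}\label{lem:R}
As $Q\to\infty$, $R(Q)=(\beta^{1+\beta}/\alpha+o(1))\ln Q$.
\end{lemma}

\begin{proof}
We have $\gamma_i^{1/\beta}=\alpha^{-1/\beta}i^{-1}(1+O(1/i))$ and $1/\beta=1+p$. By~\eqref{eq:kappa}, the terms with $i\le\ln Q$ or $i\ge Q/\ln Q$ sum to $O(\ln^pQ\cdot\ln\ln Q)$. Uniformly over the other $i$, the $i$th term is $(1+o(1))(\beta/\alpha)^{1/\beta}i^{-1}\ln^p(Q/i)$. Comparison with $\int_0^{\ln Q}y^p\,dy=\beta\ln^{1/\beta}Q$ proves the lemma.
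\end{proof}

\subsection{Performance of the Optimal}

Let $r$ be the last release time, let $W$ be the total volume, and let $\|x\|=(\sum_ix_i^\alpha)^{1/\alpha}$. The following bounds are from~\cite{SHHF}; we include a short proof.

\begin{lemma}\label{lem:msopt}
$H^*\ge\max\{r,\,C_\alpha W,\,C_\alpha\|x\|\}$. If all jobs are released at time $0$, each has a single phase, and $\sum_ih_i\le P$, then $H^*=C_\alpha\|x\|$.
\end{lemma}

\begin{proof}
Any schedule has $H\ge M\ge r$ and
\begin{equation}\label{eq:H}
H=\int_0^M(1+u_t)\,dt\ge C_\alpha\int u_t^{1/\alpha}dt .
\end{equation}
By Lemma~\ref{lem:basic}, the last integral is at least $W$. Since $x_i\le\int u_i(t)^{1/\alpha}dt$, Minkowski's inequality shows that it is also at least $\|x\|$. For the second claim, run $J_i$ on $h_i$ processors of equal speed and total power $p\,x_i^\alpha/\|x\|^\alpha$. All jobs then complete at time $\|x\|/p^{1/\alpha}$.
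\end{proof}

\subsection{Non-clairvoyant Algorithm: \HEQUI with Constant Total Power}

\begin{theorem}\label{thm:ms}
With $v=p/n_t$, \HEQUI is $(\beta^{1+\beta}/\alpha+o(1))\ln P$-competitive for makespan plus energy, for arbitrary release times.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rates}, $H\le(1+\delta)(1+p)M$. Number the jobs in nonincreasing order of completion time. At almost every time in $[r,M]$, the active jobs are $J_1,\dots,J_{n_t}$. Since $\sum_{i\le n}\gamma_i=n^{1/\alpha}$,
\begin{equation}\label{eq:split}
M-r=\int_r^M\sum_{i\le n_t}\gamma_i\,n_t^{-1/\alpha}\,dt .
\end{equation}
We split the sum into satisfied and deprived jobs.

If $J_i$ is satisfied at time $t>r$, then $i\le n_t\le P$. By Lemma~\ref{lem:rates}, it executes span at rate at least $(p/n_t)^{1/\alpha}/\kappa_{\floor{P/i}}$. By H\"older's inequality, satisfied jobs contribute to~\eqref{eq:split} at most
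\[
p^{-1/\alpha}\sum_{i\le P}\gamma_i\,\kappa_{\floor{P/i}}\,x_i\le p^{-1/\alpha}R(P)\,\|x\| .
\]

Let $m_t$ be the number of deprived jobs. Each executes volume at rate at least $(\delta p)^{1/\alpha}/(2n_t)$, so $\int_r^M(m_t/n_t)\,dt\le2W/(\delta p)^{1/\alpha}$. Since the $\gamma_i$ decrease, deprived jobs contribute at most
\[
\int_r^M\Big(\frac{m_t}{n_t}\Big)^{1/\alpha}dt\le\int_r^M\Big(\delta+\delta^{1-\alpha}\frac{m_t}{n_t}\Big)dt\le\delta M+O(\delta^{-\alpha})\,W .
\]
Combining these bounds with Lemma~\ref{lem:msopt} gives
\[
H\le\frac{1+\delta}{1-\delta}\big(R(P)+O(\delta^{-\alpha})\big)H^* .
\]
As $\delta\to0$ and $\delta^{-\alpha}=o(\ln P)$, Lemma~\ref{lem:R} completes the proof.
\end{proof}

\subsection{Lower Bound for Any Deterministic Non-clairvoyant Algorithm}

\begin{theorem}\label{thm:mslower}
Every deterministic non-clairvoyant algorithm has competitive ratio at least $(\beta^{1+\beta}/\alpha-o(1))\ln P$ for makespan plus energy, even for single-phase jobs released at time $0$.
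\end{theorem}

\begin{proof}
Release $Q=\floor{P/(1+\ln P)}$ jobs at time $0$. For $1\le i\le Q$, put
\[
b_i=\floor{Q/i},\qquad \xi_i=(\gamma_i\kappa_{b_i})^p,\qquad V_i=\kappa_{b_i}\xi_i .
\]
Then $V_1>\dots>V_Q>V_{Q+1}:=0$. While exactly $i$ jobs are active, the adversary waits until the effort of one of them first reaches $V_i$. It declares one such job complete and names it $J_i$. If this never happens, it makes the remaining jobs sequential with span greater than $V_1$, and the algorithm never completes them.

These declarations are consistent with a fixed instance. By Lemma~\ref{lem:dual}, there is a parallelism $h_i\le b_i$ for which the span executed on $J_i$ is at most $V_i/\kappa_{b_i}=\xi_i$. Give $J_i$ this parallelism and exactly the executed span $x_i\le\xi_i$. A job makes progress precisely when it draws power, so $J_i$ completes at the declared time. Since $\sum_ih_i\le Q(1+\ln Q)\le P$, Lemma~\ref{lem:msopt} gives $H^*\le C_\alpha\|\xi\|$.

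To bound the algorithm's cost, let $\phi$ be the continuous function with $\phi(0)=0$ and slope $i^{-\beta}$ on $(V_{i+1},V_i)$. Consider the sum of $\phi$ over the efforts of all $Q$ jobs. While $i$ jobs are active, their efforts are at most $V_i$, so the relevant slopes are at most $i^{-\beta}$. By H\"older's inequality, the sum grows at rate at most
\[
i^{-\beta}\sum_{j\text{ active}}u_j(t)^{1/\alpha}\le u_t^{1/\alpha}.
\]
Hence, by~\eqref{eq:H},
\[
\frac H{C_\alpha}\ge\sum_{i=1}^Q\phi(V_i)=\sum_{i=1}^Qi^{1/\alpha}(V_i-V_{i+1})=\sum_{i=1}^Q\gamma_iV_i=R(Q)^{1/\beta}.
\]
Also $\|\xi\|^\alpha=R(Q)^{1/\beta}$, so $H/H^*\ge R(Q)$. Since $\ln Q=(1-o(1))\ln P$, the theorem follows from Lemma~\ref{lem:R}.
\end{proof}

\section{Discussions and Conclusion}\label{sec:end}

We have determined the optimal IP-clairvoyant ratio for total flow time plus energy up to an absolute constant when $P\ge\alpha/\ln\alpha$. We have also determined the leading terms of the optimal non-clairvoyant ratios for both objectives. The non-clairvoyant lower bounds use jobs released together, so arbitrary release times affect only lower-order terms.

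Three questions remain. First, the IP-clairvoyant bounds do not match when $P$ is much smaller than $\alpha/\ln\alpha$, which includes the single-processor case. Second, we have not optimized the constant in Theorem~\ref{thm:ip}. For small $\alpha$, the simple algorithm at the start of Section~\ref{sec:ip} has the better guarantee: at $\alpha=3$ it is $26$, compared with $198$ in~\cite{SHHF}. Third, the adversary in Theorem~\ref{thm:mslower} is adaptive, and we do not know whether randomization helps for makespan plus energy.

\end{document}
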